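\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prb}[thm]{Problem}
\newtheorem{glassumption}[thm]{Global Assumption}
\numberwithin{equation}{section}
\newcommand{\al}[1]{\mathbf{#1}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\qedsymbdiamond}{\renewcommand{\qedsymbol}{$\diamond$}}
\newcommand{\qeddiamond}{\qedsymbdiamond\qed}

\begin{document}

\title[Small Separating Models]{Small Models of Idempotent Linear Maltsev
Conditions:\\ Congruence Distributivity and Tree Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maltsev condition, congruence distributivity, tree minor, random model}
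\subjclass[2020]{08B05, 08B10, 05C83}

\begin{abstract}
Let $\MM$ be a finite system of idempotent linear identities that implies
congruence distributivity. We prove that if a Pixley--Wille congruence
condition in $k$ variables fails in some finite model of $\MM$, then it fails
in a product of models with at most $2^{k-1}$ elements each. Hence the
existence of a finite separating model is decidable. For $k=2$ we obtain a
complete classification: over finite algebras in congruence distributive
varieties, every such condition is equivalent to a finite conjunction of
explicit conditions indexed by trees, and implication between the latter is the
minor order on trees. In contrast with the random models of Bergman and
Szendrei, a random \emph{conservative} model of $\MM$ almost surely fails every
two-variable congruence condition that any finite model of $\MM$ fails.
\end{abstract}

\maketitle

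\section{Introduction}

The starting point of this paper is an experiment that went wrong. Bergman and
Szendrei~\cite{BS} describe an attempt to separate two Maltsev conditions by
filling in operation tables at random, subject to the identities of the first
condition. They prove that under mild hypotheses the resulting algebra is
almost surely idemprimal, and so satisfies every satisfiable idempotent linear
Maltsev condition. This explains the failure, but leaves open the question that
the experiment was meant to answer:
\begin{enumerate}
\item[$(*)$] ``Given an idempotent linear system $\MM$ and a Maltsev condition
$\QQ$, does $\MM$ have a finite model that fails $\QQ$, and how can one be
found?''
\end{enumerate}
Here a \emph{model} of $\MM$ satisfies the identities with its basic
operations, whereas $\QQ$ may be satisfied by arbitrary terms.

The second conditions we consider are the \emph{congruence conditions}
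(Definition~\ref{df-cc}). By the algorithm of Pixley~\cite{pixley} and
Wille~\cite{wille}, they include the Maltsev condition of every inclusion
between congruence terms in $\circ$ and $\cap$. They also include J\'onsson,
Day, Gumm and Hagemann--Mitschke chains of each fixed length, all path
conditions of Kazda and Valeriote~\cite{KV}, and near unanimity, minority and
cube terms of each fixed arity.

Question $(*)$ is understood for some particular conditions. There are
syntactic tests for whether $\MM$ implies congruence modularity or
$n$-permutability for some $n$ \cite{DKS,freese}. Opr\v{s}al~\cite{oprsal}
characterized the failure of modularity, of $n$-permutability and of $n$-cube
terms in linear varieties by finite relational structures. The lengths of
chains of terms have proved harder, even in congruence distributive varieties.
Lipparini \cite{lip-day,lip-mitschke} settled a number of cases by constructing
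special counterexamples, many of them generated by two-element algebras, and
left other cases open. We are not aware of an earlier method that applies to
all congruence conditions.

Our main result, Theorem~\ref{thm-small}, answers $(*)$ for every congruence
condition when $\MM$ implies congruence distributivity. If each identity of
$\QQ$ has at most $k$ variables, then only one algebra needs to be inspected:
the product of all models of $\MM$ with at most $2^{k-1}$ elements. This bound
does not depend on $\MM$, or on the number and arities of the symbols of $\QQ$.
Distributivity cannot be weakened to modularity (Example~\ref{ex-modular}).

For $k=2$ we can list all the conditions. Each finite tree $G$ determines a
condition $\Sigma_G$; paths give Hagemann--Mitschke terms and stars give cube
terms. Theorem~\ref{thm-class} says that, for finite algebras in congruence
distributive varieties, every satisfiable two-variable congruence condition is
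equivalent to the conjunction of the $\Sigma_G$ over a unique finite antichain
of trees, and that $\Sigma_G$ implies $\Sigma_H$ exactly when $G$ is a minor of
$H$. The case of stars is the finite case of the theorem of~\cite{BIMMVW} that
a congruence distributive variety with an $n$-cube term, $n\ge3$, has an
$n$-ary near unanimity term.

In Section~\ref{sec-frames} we translate congruence conditions into
homomorphism problems. In Section~\ref{sec-obstr} we show that a failure is
always witnessed by a minimal tree-shaped obstruction. This step uses two
published theorems, one of Barto~\cite{barto} and one of Barto, Kozik and
Willard~\cite{BKW}. Section~\ref{sec-small} turns a minimal obstruction into
small models, and Section~\ref{sec-trees} contains the classification. In
Section~\ref{sec-appl} we derive the decision procedure, find the trees of
several familiar conditions, and repair the random search.

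\section{Congruence Conditions and Frames}
\label{sec-frames}

A term is \emph{linear} if at most one operation symbol occurs in it. An
\emph{idempotent linear system} is a set of identities between linear terms
that entails $f(x,\dots,x)\approx x$ for each of its symbols. It is
\emph{satisfiable} if it does not entail $x\approx y$. We call an algebra a
\emph{CD algebra} if it generates a congruence distributive variety.

If $t$ is a term in a set $X$ of variables and $\pi$ is an equivalence relation
on $X$, then $t[\pi]$ denotes the term obtained by replacing each variable with
its $\pi$-block. The blocks serve as the new variables.

\begin{df}\label{df-cc}
A \emph{congruence condition} consists of a finite set $X$ of variables,
finitely many idempotent symbols with arguments indexed by $X$, and a set of
identities of the forms
\[
f[\pi]\approx g[\pi]\qquad\text{and}\qquad f[\pi]\approx B,
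\]
where $\pi$ is an equivalence relation on $X$ and $B$ is a block of $\pi$. It
is a condition \emph{in $k$ variables} ($k\ge2$) if each $\pi$ that occurs has
at most $k$ blocks.
\end{df}

Near unanimity terms and J\'onsson chains are visibly congruence conditions in
two variables, and Day chains are conditions in three. Directed chains, whose
identities have different substitutions on the two sides, are covered by the
next lemma. A \emph{row} is a tuple of the variables $x,y$.

\begin{lm}\label{lm-acyclic}
Consider a finite idempotent system with identities of the forms
$f(r)\approx g(r')$, $f(r)\approx x$ and $f(r)\approx y$, where all rows are
nonconstant. If the identities of the first form are the edges of a forest on
the set of symbols, then the system is equivalent to a congruence condition in
two variables. Both translations are substitutions of variables.
\end{lm}

\begin{proof}
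Let $X$ be the set of all ways $\xi$ to choose an argument position $\xi(f)$
for each symbol $f$ so that the corresponding projections satisfy the
identities of the first form. By the hypotheses, every position $i$ of every
$f$ is chosen by some $\xi_i\in X$. A row $r$ of $f$ gives a surjection
$\xi\mapsto r(\xi(f))$ from $X$ to $\{x,y\}$, and the two sides of an identity
give the same surjection. Replace each $f$ by an $X$-ary symbol $\hat f$ and
each row by the kernel of its surjection. To translate in one direction, put
$\hat f=f(\xi_1,\xi_2,\dots)$. In the other, obtain $f$ from $\hat f$ by
substituting $x_{\xi(f)}$ for each $\xi$.
\end{proof}

The following setting remains in force until the end of the proof of
Theorem~\ref{thm-small}.

\begin{glassumption}\label{ass}
$\QQ$ is a satisfiable congruence condition in $k$ variables over $X$, and
$\al A$ is a finite idempotent CD algebra that fails $\QQ$.
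\end{glassumption}

Let $\Pi$ be the join-semilattice of equivalence relations on $X$ with at most
$k$ blocks. Write $\al F(Y)$ for the free algebra over $Y$ in the variety
generated by $\al A$, and let $\al F=\al F(X)$. For $\pi\in\Pi$ let
$\theta_\pi$ be the congruence of $\al F$ generated by $\pi$, which is the
kernel of $w\mapsto w[\pi]$. The algebra $\al F$ is finite, and
$\theta_{\pi\vee\rho}=\theta_\pi\vee\theta_\rho$.

\begin{df}
A \emph{frame} is a finite set with equivalence relations $\sim_\pi$
($\pi\in\Pi$) and subsets $P_{\pi,B}$ ($B$ a block of $\pi$), such that
$\pi\le\rho$ implies ${\sim_\pi}\subseteq{\sim_\rho}$, and each $P_{\pi,B}$ is
a union of $\sim_\pi$-classes. A \emph{homomorphism} preserves all these
relations. We write $U\to W$ if there is a homomorphism from $U$ to $W$.

A \emph{diagram} is a finite graph with edges labeled by members of $\Pi$, and
with a set of \emph{pins} at each vertex; a pin has a \emph{type} $(\pi,B)$ and
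\emph{label} $\pi$. We regard a diagram as a frame on its vertex set:
$u\sim_\rho v$ if some path from $u$ to $v$ has all labels $\le\rho$, and
$P_{\pi,B}$ is the union of the $\sim_\pi$-classes that carry a pin of type
$(\pi,B)$. A \emph{tree diagram} is a diagram whose graph is a tree.
\end{df}

Every frame comes from a diagram, and a map from a diagram to a frame is a
homomorphism as soon as it respects the edges and the pins. In a tree diagram
every $\sim_\rho$-class is a subtree.

\begin{exmp}
The set $X$ is a frame, with ${\sim_\pi}=\pi$ and $P_{\pi,B}=B$. So is $F$,
with ${\sim_\pi}=\theta_\pi$ and with $P_{\pi,B}$ the $\theta_\pi$-class
containing $B$. Clearly $X\to F$. The condition $\QQ$ is a diagram $Q$, whose
vertices are its symbols and whose edges and pins are its identities. A
homomorphism $Q\to F$ is a choice of terms of $\al A$ satisfying $\QQ$, so our
assumption says that $Q\not\to F$.
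\qeddiamond
\end{exmp}

\section{Minimal Obstructions}
\label{sec-obstr}

Call a frame $U$ an \emph{obstruction} if $U\not\to F$. In this section we
replace $Q$ by an obstruction that is a tree diagram and is minimal in the
homomorphism order.

Recall that a subuniverse $R$ of an idempotent algebra $\al S$ \emph{absorbs}
$S$ if some term operation of arity at least two takes a value in $R$ whenever
at most one of its arguments lies outside $R$.

\begin{thm}\label{thm-cited}
\leavevmode
\begin{enumerate}
\item[\rm(1)] \textup{(Barto~\cite{barto})} If finitely many relations on a
finite set are preserved by a chain of J\'onsson operations, then they are
preserved by a near unanimity operation.
\item[\rm(2)] \textup{(Barto, Kozik, Willard~\cite{BKW})} Let $\al L$ be a
finite idempotent algebra and let $R\le S\le\al L^r$. If $R$ projects onto each
coordinate, $R$ absorbs $S$, and $S$ contains all constant tuples, then $R$
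contains a constant tuple.
\end{enumerate}
\end{thm}

By (1) we may fix a near unanimity operation $\nu$ on $F$, of arity $m$ say,
that preserves every $\theta_\pi$. It need not be a term operation of $\al F$.
All singletons and all $\theta_\pi$-classes absorb $F$ with respect to $\nu$.

The next lemma is a tree duality statement. Mar\'oti and Z\'adori~\cite{MZ}
proved its analog for reflexive digraphs. The use of absorption on tree
unfoldings follows \cite{BKW,kozik}.

\begin{lm}\label{lm-tree}
For every obstruction $U$ there is a tree diagram $T$ such that $T\to U$ and
$T$ is an obstruction.
\end{lm}

\begin{proof}
Present $U$ as a diagram. In this proof we also allow vertices to carry
\emph{prescribed values} in $F$; a \emph{solution} is a homomorphism to $F$
that respects them. An \emph{unfolding} of $U$ is a finite tree with a graph
homomorphism to $U$, each edge and vertex inheriting the label, pins and
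prescribed value of its image. Call $U$ \emph{consistent} if all its unfoldings
have solutions.

We show that if $U$ is consistent and $v$ is a vertex, then a value can be
prescribed at $v$ so that $U$ remains consistent. This proves the lemma, for
after doing so at every vertex we have a homomorphism $U\to F$.

Fix a vertex $u$, and consider the unfoldings with a root lying over $u$. Each
determines the nonempty set of values that its solutions take at the root.
Gluing two unfoldings at their roots intersects these sets. So one rooted
unfolding $T_u$ gives a least set $L_u$, which is closed under $\nu$.

Let $T$ be an unfolding with $r\ge1$ vertices over $v$. Form $T^+$ by attaching,
for every $u$, a copy of $T_u$ to each vertex of $T$ over $u$. Let $R$ be the
projection of the solution set of $T^+$ to the $r$ vertices. Its projection to
each coordinate is $L_v$, by the choice of $T_v$. Let $S$ be the corresponding
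projection when all pins and prescribed values are ignored, intersected with
$L_v^r$. Then $S$ contains the constant tuples of $L_v^r$. Also $R$ absorbs $S$
with respect to $\nu$, because each ignored constraint is an absorbing subset
of $F$. By Theorem~\ref{thm-cited}(2), applied to $(L_v;\nu)$, the set
\[
Y_T=\{a\in F:\text{some solution of $T$ sends all vertices over $v$ to $a$}\}
\]
is nonempty. If $T''$ is obtained by gluing $T$ and $T'$ at vertices over $v$,
then $Y_{T''}\subseteq Y_T\cap Y_{T'}$. As $F$ is finite, some $a$ lies in
every $Y_T$, and we prescribe $a$ at $v$.
\end{proof}

\begin{lm}\label{lm-bounded}
There is an integer $N$, independent of $U$, such that $T$ in
Lemma~\ref{lm-tree} can be chosen with at most $N$ vertices.
\end{lm}

\begin{proof}
Delete pins from $T$ as long as it remains an obstruction. At least one pin
remains, since otherwise constant maps are solutions. Fewer than $m$ remain:
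otherwise take $m$ maps, each violating only one pin and no two the same pin,
and apply $\nu$ to them to get a solution. Next, repeatedly delete leaves
without pins. This preserves being an obstruction, because a solution extends
to such a leaf by copying the value of its neighbor. Now fewer than $2m$
vertices have a pin or have degree other than two. They divide $T$ into fewer
than $2m$ paths, and it remains to shorten these.

Call a nonempty word $\pi_1\dots\pi_s$ over $\Pi$ \emph{saturated} if
\[
\theta_{\pi_1}\circ\dots\circ\theta_{\pi_s}=\theta_{\pi_1\vee\dots\vee\pi_s}.
\]
Put $c_0=0$ and $c_j=|F|(c_{j-1}+1)$. We claim that a word with $j$ distinct
letters is a concatenation of at most $c_j$ saturated words. For $j\ge1$, write
the word as $a_1\dots a_sb$, where each $a_i$ is the shortest prefix of the
remainder that contains all $j$ letters, and $b$ has fewer than $j$ distinct
letters. If $s\ge|F|$, the whole word is saturated, since elements related by
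the join are connected in fewer than $|F|$ steps. If $s<|F|$, apply induction
to $b$ and to each $a_i$ without its last letter.

Divide each of the paths into saturated segments in this way, and replace each
segment by one edge labeled with the join of its labels. The new diagram maps
to $T$ by inclusion, has bounded size, and is an obstruction, since any of its
solutions would extend to $T$.
\end{proof}

The next lemma is a version of the known fact that the core of an acyclic
conjunctive query is acyclic.

\begin{lm}\label{lm-retract}
Let $e$ be an idempotent endomorphism of a tree diagram $T$. The frame induced
on $R=e(T)$ comes from a tree diagram.
\end{lm}

\begin{proof}
Call a $\sim_\rho$-class \emph{good} if it meets $R$. A good class containing
$u$ contains $e(u)$. So the intersection $Z(u)$ of all good classes containing
$u$ is a subtree that meets $R$. For $u\notin R$, let $p(u)$ be the next vertex
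on a shortest path from $u$ to $R\cap Z(u)$. Then $Z(p(u))\subseteq Z(u)$, and
in case of equality the distance to $R\cap Z(u)$ has decreased. Hence iterating
$p$ leads from any $u$ to a vertex $\varphi(u)\in R\cap Z(u)$.

Contracting all edges $\{u,p(u)\}$ yields a tree on $R$. Label each of its
edges $ab$ by the least $\rho$ with $a\sim_\rho b$ in $T$, and put a pin of
type $(\pi,B)$ at each vertex of $R\cap P_{\pi,B}$. All relations of this
diagram hold in $T$. Conversely, let $a,b\in R$ and $a\sim_\rho b$ in $T$. The
path from $a$ to $b$ lies in a good $\sim_\rho$-class, and so does its image
under $\varphi$. Thus $a\sim_\rho b$ in the new diagram.
\end{proof}

A \emph{bundle} over $T$ is a frame $U$ with a homomorphism $p\colon U\to T$.
Its \emph{fibers} are the sets $U_t=p^{-1}(t)$, and a \emph{section} is a
homomorphism $s\colon T\to U$ with $ps=\mathrm{id}$. A \emph{bundle map} is a
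homomorphism that respects fibers.

\begin{thm}\label{thm-minimal}
There is a tree diagram $T$ such that
\begin{enumerate}
\item[\rm(a)] $T\to Q$ and $T\not\to F$;
\item[\rm(b)] every endomorphism of $T$ is an automorphism;
\item[\rm(c)] no $\sim_\pi$-class carries two pins of the same type $(\pi,B)$;
\item[\rm(d)] every bundle over $T$ without a section has a homomorphism to $F$.
\end{enumerate}
\end{thm}

\begin{proof}
Up to isomorphism, finitely many tree diagrams with at most $N$ vertices
satisfy (a), and at least one does. Choose $T$ minimal among them for the
preorder $\to$, and with the fewest vertices subject to this. A non-bijective
endomorphism has an idempotent power with a proper image, so (b) follows from
Lemma~\ref{lm-retract}. Deleting repeated pins gives (c) without changing the
frame.

Let $p\colon U\to T$ be a bundle with $U\not\to F$. Lemma~\ref{lm-bounded}
gives an obstruction $T'\to U$ that is a tree diagram with at most $N$
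vertices. Since $T'\to T$, minimality gives $T\to T'$, and so there is a
homomorphism $h\colon T\to U$. By (b), $h(ph)^{-1}$ is a section.
\end{proof}

\section{Small Separating Models}
\label{sec-small}

Our aim in this section is the following theorem.

\begin{thm}\label{thm-small}
Let $\MM$ be an idempotent linear system and $\QQ$ a satisfiable congruence
condition in $k$ variables. If $\QQ$ fails in a finite CD algebra that is a
model of $\MM$, then $\QQ$ fails in a finite product of models of $\MM$, each
with at most $2^{k-1}$ elements.
\end{thm}

Fix $T$ as in Theorem~\ref{thm-minimal}. We first show that applying terms
cannot create a section. For a bundle $U$, let $U^*$ be the bundle of all pairs
$(t,w)$ with $w\in F(U_t)$, with the following relations:
\begin{itemize}
\item $(t,w)\sim_\pi(t',w')$ if $t\sim_\pi t'$ and $w[\sim_\pi]=w'[\sim_\pi]$
in $\al F(U/{\sim_\pi})$;
\item $(t,w)\in P_{\pi,B}$ if $t\in P_{\pi,B}$ and $w[\sim_\pi]$ lies in the
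subalgebra generated by the $\sim_\pi$-classes of $U$ contained in $P_{\pi,B}$.
\end{itemize}
The inclusion of generators is a bundle map $U\to U^*$.

\begin{lm}\label{lm-stable}
If $U^*$ has a section, then so does $U$.
\end{lm}

\begin{proof}
If $U$ has no section, there is a homomorphism $h\colon U\to F$ by
Theorem~\ref{thm-minimal}(d). Evaluating terms at $h$ gives a homomorphism
$U^*\to F$, since the $\theta_\pi$ are congruences and their classes are
subuniverses. As $T\not\to F$, the bundle $U^*$ has no section.
\end{proof}

Let $\hat T$ be the tree obtained from $T$ by turning each pin into an edge to
a new leaf. We call the edges of $\hat T$ \emph{links}, so a link is an edge or
a pin of $T$. A link $\ell$ has a label $\pi_\ell$, and its ends in $T$ lie in
one $\sim_{\pi_\ell}$-class $C_\ell$. For $t\in T$ and $\pi\in\Pi$ put
\[
K(t,\pi)=\{\ell:\pi_\ell\ge\pi\text{ and }t\in C_\ell\}.
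\]
This set depends only on $\pi$ and the $\sim_\pi$-class of $t$. The next lemma
is the source of the bound in Theorem~\ref{thm-small}.

\begin{lm}\label{lm-links}
If $\ell$ is a link at $t\in T$, then $|K(t,\pi_\ell)|\le k-1$.
\end{lm}

\begin{proof}
For a pin $\lambda$, let $T-\lambda$ be the diagram with $\lambda$ deleted.

\begin{clm}
There are homomorphisms $\sigma_\lambda\colon T-\lambda\to X$. If a link
$\ell'$ separates the leaves of the pins $\lambda$ and $\mu$ in $\hat T$, then
$\sigma_\lambda$ and $\sigma_\mu$ send $C_{\ell'}$ into different blocks of
$\pi_{\ell'}$.
\end{clm}

\begin{proof}
By Theorem~\ref{thm-minimal}(c), the identity map $T-\lambda\to T$ has no
section, so there is a homomorphism $h\colon T-\lambda\to F$. Let $U$ be the
product frame $T\times X$, with $C_\lambda\times X$ added to $P_{\pi,B}$, where
$(\pi,B)$ is the type of $\lambda$. Identifying each fiber with $X$, we see
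that $t'\mapsto(t',h(t'))$ is a section of $U^*$. By Lemma~\ref{lm-stable}, $U$
has a section. Its second coordinate is the required $\sigma_\lambda$.

If the two blocks in the second statement were equal, we could use $\sigma_\mu$
on the side of $\ell'$ containing the leaf of $\lambda$, and $\sigma_\lambda$
on the other side. This would give $T\to X\to F$, a contradiction.
\qedsymbdiamond
\end{proof}

Let $\pi=\pi_\ell$ and $K=K(t,\pi)$. Note that $C_\ell\subseteq C_{\ell'}$ for
all $\ell'\in K$. Deleting $K$ splits $\hat T$ into $|K|+1$ components. Call a
component \emph{pinned} if it contains the leaf of a pin. By the claim, pins
$\lambda$ with leaves in different components have their values
$\sigma_\lambda(t)$ in different $\pi$-blocks. So at most $k$ components are
pinned.

An unpinned component $Z$ must contain $C_\ell$. Otherwise choose
$c\in C_\ell\setminus Z$, send $Z$ to $c$, and fix all other vertices. Every
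link $\ell'$ leaving $Z$ belongs to $K$, so $c\in C_{\ell'}$. Our map is
therefore an endomorphism of $T$ that is not onto, contrary to
Theorem~\ref{thm-minimal}(b).

If $\ell$ is an edge of $T$, its ends lie in different components. So all
components are pinned, and $|K|\le k-1$.

Let $\ell$ be a pin of type $(\pi,B)$. Then $\sigma_\mu(t)\in B$ for all
$\mu\ne\ell$, so at most two components are pinned. At most one is unpinned,
whence $|K|\le2$. It remains to exclude $k=2$ and $K=\{\ell,\ell'\}$ with
$\ell'\neq\ell$. In that case $\ell'$ joins the unpinned component
$Z\supseteq C_\ell$ to the second pinned component. By the claim $\pi_{\ell'}$
has two blocks, so $\pi_{\ell'}=\pi$ and $C_{\ell'}=C_\ell\subseteq Z$. Hence
$\ell'$ is a pin, and its type is $(\pi,B')$ with $B'\ne B$. Since $T\to Q$,
the condition $\QQ$ entails $B\approx B'$, contrary to satisfiability.
\end{proof}

Next we construct a universal bundle without sections, adapting the dual of a
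relational tree due to Ne\v{s}et\v{r}il and Tardif~\cite{NT}. Let $D$ consist
of the pairs $(t,o)$, where $t\in T$ and $o$ is an orientation of $\hat T$ in
which $t$ is not a sink. Put
\begin{itemize}
\item $(t,o)\sim_\pi(t',o')$ if $t\sim_\pi t'$ and $o,o'$ agree on $K(t,\pi)$;
\item $(t,o)\in P_{\pi,B}$ if $t\in C_\lambda$ for a pin $\lambda$ of type
$(\pi,B)$ that $o$ directs away from its leaf.
\end{itemize}

\begin{lm}\label{lm-dual}
The bundle $D$ has no section, and every bundle without a section has a bundle
map to $D$.
\end{lm}

\begin{proof}
Suppose that $t\mapsto(t,o_t)$ is a section. Direct each link at $t$ as $o_t$
does. The two ends of an edge agree, and by Theorem~\ref{thm-minimal}(c) each
pin is directed away from its leaf. We obtain an orientation of a finite tree
with no sink, which is impossible.

Let $U$ have no section. Choose a root in $T$, and let $T_t$ be the diagram
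formed by $t$ and its descendants. For $u\in U$ define an orientation $o_u$ as
follows. A pin of type $(\pi,B)$ points toward the root if and only if
$u\in P_{\pi,B}$. An edge with label $\pi$ and lower end $t'$ points toward the
root if and only if there is a fiber-respecting homomorphism
$s\colon T_{t'}\to U$ with $s(t')\sim_\pi u$.

Let $u\in U_t$, and suppose that all pins at $t$ and all edges from children of
$t$ point to $t$ in $o_u$. The witnessing homomorphisms, together with
$t\mapsto u$, form a fiber-respecting homomorphism $T_t\to U$. So $t$ is not
the root, and the edge to its parent points away from $t$. Thus
$(t,o_u)\in D$ for every $u\in U_t$. If $u\sim_\pi u'$, then $o_u$ and $o_{u'}$
agree on all links with label $\ge\pi$. The sets $P_{\pi,B}$ are preserved by
construction, so $u\mapsto(t,o_u)$ is a bundle map.
\end{proof}

The last step uses the fact that linear identities pass to retracts, as in
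\cite{BOP,oprsal}.

\begin{proof}[Proof of Theorem~\ref{thm-small}]
Let $\al A$ be the given model. Let $E$ be a smallest induced subbundle of $D$
to which $D$ has a bundle map. Then Lemma~\ref{lm-dual} holds for $E$, and
every bundle map $E\to E$ is an automorphism. By Lemma~\ref{lm-stable} there is
a bundle map $c\colon E^*\to E$. After composing with an automorphism, we may
assume that $c$ is the identity on $E$.

For each symbol $f$ of $\MM$ and each $t\in T$ define
\[
f^{\al E_t}(a_1,\dots,a_d)=c\bigl(t,f(a_1,\dots,a_d)\bigr)
\qquad(a_1,\dots,a_d\in E_t).
\]
The same formula then holds for every linear term, including variables, so
$\al E_t$ is a model of $\MM$. Since $c$ preserves $\sim_\pi$, induction on
terms $w$ gives
\begin{equation}\label{eq-compat}
a_i\sim_\pi a_i'\text{ for all }i
\quad\Longrightarrow\quad
w^{\al E_t}(\bar a)\sim_\pi w^{\al E_{t'}}(\bar a')
\end{equation}
for tuples $\bar a$ in $E_t$ and $\bar a'$ in $E_{t'}$. In particular,
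$\sim_\pi$ is a congruence of $\al E_t$. For each link $\ell$ choose an end
$t\in T$ and put $\al B_\ell=\al E_t/{\sim_{\pi_\ell}}$. An element of
$B_\ell$ is determined by an orientation of $K(t,\pi_\ell)$, so
$|B_\ell|\le2^{k-1}$ by Lemma~\ref{lm-links}.

Suppose that some terms satisfy $\QQ$ in $\prod_\ell\al B_\ell$. Pulling them
back along $T\to Q$, we get terms $w_t$ ($t\in T$) that satisfy, in every
$\al B_\ell$, the identities expressed by the edges and pins of $T$. Since
$T\not\to X$, there is a bundle map $g\colon T\times X\to E$. Write
$\bar g_t=(g(t,x))_{x\in X}$ and put $s(t)=w_t^{\al E_t}(\bar g_t)$.

Let $\ell$ be a link with label $\pi$ and chosen end $t$. Modulo $\sim_\pi$,
the tuple $\bar g_t$ is constant on the blocks of $\pi$. If $\ell$ is an edge
$tt'$, then its identity in $\al B_\ell$ and \eqref{eq-compat} give
\[
s(t)\sim_\pi w_{t'}^{\al E_t}(\bar g_t)\sim_\pi
w_{t'}^{\al E_{t'}}(\bar g_{t'})=s(t').
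\]
If $\ell$ is a pin of type $(\pi,B)$, then $s(t)\sim_\pi g(t,x)\in P_{\pi,B}$
for $x\in B$. So $s$ is a section of $E$, a contradiction.
\end{proof}

\begin{exmp}\label{ex-modular}
Let $\MM$ describe a Maltsev operation and a commutative idempotent binary
operation. On two elements the latter is a semilattice operation. So a product
of two-element models generates an arithmetical variety and has a majority
term. The model $(\mathbb Z_3;\,x-y+z,\,2x+2y)$ has none. Thus
Theorem~\ref{thm-small} is false with `modular' in place of `distributive'.
\qeddiamond
\end{exmp}

\section{Two-Variable Conditions and Tree Minors}
\label{sec-trees}

In this section $G$ and $H$ denote finite unlabeled trees with at least two
edges, and $E(a)$ is the set of edges at a vertex $a$. Recall that $G$ is a
\emph{minor} of $H$ if it can be obtained from $H$ by contracting edges.

\begin{df}
The \emph{tree condition} $\Sigma_G$ has an idempotent symbol $f_a$ for each
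vertex $a$, with arguments indexed by the nonempty subsets $S$ of $E(a)$. For
each edge $g=ab$ it has the identity
\[
f_a(r)\approx f_b(r'),\quad\text{where}\quad
r(S)=\begin{cases}x&g\in S,\\ y&g\notin S,\end{cases}\qquad
r'(S)=\begin{cases}y&g\in S,\\ x&g\notin S.\end{cases}
\]
\end{df}

One should think of $S$ as the set of edges directed away from $a$, and of
$x,y$ as the two directions of $g$. The symbol at a leaf is unary and can be
replaced by its variable. So by Lemma~\ref{lm-acyclic}, a finite conjunction of
tree conditions is equivalent to a congruence condition in two variables.

\begin{exmp}\label{ex-pathstar}
If $G$ is the path with $n$ edges, the inner symbols are ternary and $\Sigma_G$
is the Hagemann--Mitschke condition for $n$-permutability. If $G$ is the star
with $n$ edges, $\Sigma_G$ defines an $n$-cube term.
\qeddiamond
\end{exmp}

\begin{thm}\label{thm-class}
\leavevmode
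\begin{enumerate}
\item[\rm(1)] If $G$ is a minor of $H$, then $\Sigma_G$ implies $\Sigma_H$.
\item[\rm(2)] For each $H$ there is a finite algebra $\al O_H$ with a near
unanimity term such that $\al O_H$ fails $\Sigma_G$ if and only if $G$ is a
minor of $H$.
\item[\rm(3)] For each satisfiable congruence condition $\QQ$ in two variables
there is a unique finite antichain $\GG$ in the minor order such that a finite
CD algebra satisfies $\QQ$ if and only if it satisfies $\Sigma_G$ for all
$G\in\GG$.
\end{enumerate}
\end{thm}

A \emph{system of shape $G$} has an idempotent term at each vertex of $G$ and,
for each edge, one identity between the terms at its ends, with variables
substituted for their arguments. It is \emph{nontrivial} if the identities
cannot all be satisfied by choosing a projection at each vertex. The system
$\Sigma_G$ is nontrivial, since such projections would give an orientation of
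$G$ without a sink. It is the weakest one:

\begin{lm}\label{lm-weakest}
An algebra whose terms satisfy a nontrivial system of shape $G$ satisfies
$\Sigma_G$.
\end{lm}

\begin{proof}
Root $G$, and consider an edge $g$ with lower end $a$. Call a variable in the
identity of $g$ \emph{attainable} if projections can be chosen at $a$ and its
descendants that satisfy all identities among them and make the $a$-side of the
identity of $g$ equal to this variable. In the identity of $g$, replace the
attainable variables by `up' and the others by `down'.

Each argument position of the term at $a$ now directs all edges at $a$, and $a$
is never a sink. Indeed, suppose that all edges from its children point up.
Then $a$ is not the root, by nontriviality, and the edge to its parent points
up too. To obtain $f_a$, put in each position the variable indexed by the set
of edges that it directs away from $a$.
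\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
(1) Place $f_a$ at every vertex of $H$ that is contracted to $a$. On a
contracted edge use the identity $f_a(\bar x)\approx f_a(\bar x)$ with distinct
variables, and on the other edges use the identities of $\Sigma_G$. This is a
nontrivial system of shape $H$, so Lemma~\ref{lm-weakest} applies.

(2) Root $H$ at a leaf. Let $O_H$ be the set of orientations of $H$, coded by
one bit for each nonroot vertex $v$; the bit is $1$ if the edge above $v$
points up. Let $N_w$ be the set of orientations in which $w$ is not a sink.
Membership in $N_w$ means that if the bits of all children of $w$ are $1$, then
$w$ is not the root and its bit is $1$. The operations of $\al O_H$ are all
operations $f$ that act on each bit $v$ by an idempotent Boolean function $f^v$
and preserve every $N_w$. They form a clone.

Let $H_v$ be the subtree formed by $v$ and its descendants, let $n_v$ be its
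number of childless vertices, and let $n$ exceed every $n_v$ by at least two.
Let the $n$-ary function $f^v$ be $1$ exactly when at most $n_v$ arguments are
$0$. Since $n_w=\sum_v n_v$ whenever $w$ has children $v$, this defines a near
unanimity operation of $\al O_H$.

Suppose that operations $f_w$ of $\al O_H$ satisfy $\Sigma_H$. Apply $f_w$ to
orientations whose sets of outgoing edges at $w$ are the respective indices
$S$. The result lies in $N_w$, and the results for adjacent vertices agree on
their common edge. This gives an orientation without a sink. So $\al O_H$ fails
$\Sigma_H$, and by (1) it fails $\Sigma_G$ for all minors $G$ of $H$.

Now suppose that $G$ is not a minor of $H$. For a vertex $a$ of $G$ and
$I\subseteq E(a)$, let $G_{a,I}$ consist of $a$ and the branches at $a$ that
begin with an edge in $I$. Let $\II(a,v)$ be the family of all $I$ such that
$H_v$ can be contracted to $G_{a,I}$ with $v$ going to $a$. This family
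contains $\emptyset$, is closed under subsets, and does not contain $E(a)$. For
a tuple $r$ of bits indexed by the nonempty $S\subseteq E(a)$, put $f_a^v(r)=1$
if and only if one of the following holds:
\begin{enumerate}
\item[(i)] for some $I\in\II(a,v)$, we have $r(S)=1$ whenever
$S\cap I=\emptyset$;
\item[(ii)] for some edge $g=ab$ with $E(b)\setminus\{g\}\in\II(b,v)$, we have
$r(S)=1$ exactly when $g\notin S$.
\end{enumerate}

\emph{Idempotence.} The all-one tuple satisfies (i). The all-zero tuple does
not, since $I\ne E(a)$. If it satisfied (ii), then $a$ would be a leaf, and
$H_v$ together with the edge above $v$ would contract to $G$.

\emph{Identities.} Let $g=ab$, let $r$ be the indicator of $g\notin S$ at $a$,
and let $r'$ be the indicator of $g\in S$ at $b$. By idempotence and the
symmetry between $a$ and $b$, it suffices to prove $f_a^v(r)=f_b^v(r')$. We
show that each side is $1$ if and only if
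\begin{equation}\label{eq-branch}
E(b)\setminus\{g\}\in\II(b,v).
\end{equation}
For $r'$, case (ii) fails at $S=E(b)$, and case (i) is equivalent to
\eqref{eq-branch}. For $r$, case (ii) can only use the edge $g$, and so is
equivalent to \eqref{eq-branch}. Case (i) forces $g\in I$, hence
$\{g\}\in\II(a,v)$, and contracting $g$ gives \eqref{eq-branch}.

\emph{Preservation of $N_w$.} Take arguments in $N_w$, and let $r_v$ be the
tuple of their bits at $v$. Suppose that $f_a^v(r_v)=1$ for every child $v$ of
$w$. Let $I_v$ be the set $I$ in case (i), or $\{g\}$ in case (ii). In either
case $r_v(S)=1$ whenever $S\cap I_v=\emptyset$, and $H_v$ together with the
edge $vw$ contracts to $G_{a,I_v}$ with $w$ going to $a$. Combining these
contractions, and contracting repeated branches to a point, we get
$I:=\bigcup_vI_v\in\II(a,w)$. In particular some nonempty $S$ is disjoint from
$I$. For every such $S$, the argument with index $S$ has bit $1$ at all
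children of $w$. So $w$ is not the root and $r_w(S)=1$. By (i),
$f_a^w(r_w)=1$.

Thus $\al O_H$ satisfies $\Sigma_G$.

(3) Let $\GG$ be the set of minor-minimal trees $G$ such that $\QQ$ implies
$\Sigma_G$. It is finite by Kruskal's theorem~\cite{kruskal} that the finite
trees contain no infinite antichain. Let $\al A$ be a finite CD algebra that
fails $\QQ$. By (1), it suffices to find one tree $G$ such that $\QQ$ implies
$\Sigma_G$ and $\al A$ fails $\Sigma_G$.

Passing to the full idempotent reduct of $\al A$, we are in the setting of
Global Assumption~\ref{ass} with $k=2$. Take $T$ from
Theorem~\ref{thm-minimal} and put $G=\hat T$. A diagram with at most one pin
has a constant homomorphism to $X$, so $G$ has at least two edges. The map
$T\to Q$ gives a system of shape $G$ whose identities follow from $\QQ$, with a
variable at the leaf of each pin. It is nontrivial, because $T\not\to X$. By
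Lemma~\ref{lm-weakest}, $\QQ$ implies $\Sigma_G$.

Suppose that terms $f_t$ of $\al A$ satisfy $\Sigma_G$. For $t\in T$ let
$w_t\in F(D_t)$ be $f_t$ applied to elements $(t,o_S)$, where $S$ is the set of
links that $o_S$ directs away from $t$. If $\ell$ is a link at $t$ with label
$\pi$, then $K(t,\pi)=\{\ell\}$ by Lemma~\ref{lm-links}. So a $\sim_\pi$-class
of $D$ over $C_\ell$ is determined by the direction of $\ell$. The identities
of $\Sigma_G$ therefore say that $t\mapsto(t,w_t)$ is a section of $D^*$. This
contradicts Lemmas~\ref{lm-stable} and~\ref{lm-dual}.

Finally, if $\GG$ is any antichain as in (3), then by (2) the algebra $\al O_H$
fails $\QQ$ if and only if $H$ has a minor in $\GG$. This determines $\GG$.
\end{proof}

\begin{cor}
For finite CD algebras, every set of congruence conditions in two variables is
equivalent to a finite subset.
\end{cor}

\begin{proof}
We may assume that all the conditions are satisfiable. The union of their
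antichains has finitely many minimal members, and finitely many of the
conditions supply these.
\end{proof}

\section{Applications to the Search for Separating Models}
\label{sec-appl}

\subsection{A decision procedure.}

\begin{thm}
There is an algorithm that takes a finite idempotent linear system $\MM$ and a
congruence condition $\QQ$, at least one of which implies congruence
distributivity, decides whether some finite model of $\MM$ fails $\QQ$, and
produces such a model if there is one.
\end{thm}

\begin{proof}
If $\MM$ implies distributivity, test $\QQ$ in the product of all models on the
sets $\{1,\dots,j\}$, $j\le2^{k-1}$. This is correct for satisfiable $\QQ$ by
Theorem~\ref{thm-small}. It is correct for unsatisfiable $\QQ$ because a
satisfiable $\MM$ has a two-element model \cite[Section~3]{BS}.

If $\MM$ does not imply distributivity, it has a finite model that is not a CD
algebra. Indeed, if $\MM$ does not imply modularity, it has a four-element
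model with a nonmodular congruence lattice~\cite{oprsal}. Otherwise $\MM$ does
not imply meet semidistributivity, so by \cite[Theorem~8.1]{KK} it is satisfied
by terms of the modules over some nonzero ring. This says that a finite system
of linear equations with integer coefficients is solvable in that ring. The
system is then solvable in a simple ring, hence in its prime field, and hence
in some $\mathbb Z_p$. This gives a nontrivial finite affine model.

So we search simultaneously for a derivation of J\'onsson terms from $\MM$ and
for a finite model that fails $\QQ$. One search ends, and if it is the first,
we apply the test above.
\end{proof}

\subsection{The trees of some familiar conditions.}
Consider ternary terms $d_1,\dots,d_n$ with $d_i(x,y,x)\approx x$. Declare each
to be \emph{forward}, with entry $d_i(x,x,y)$ and exit $d_i(x,y,y)$, or
\emph{backward}, with entry and exit exchanged. Require the first entry to
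equal $x$, each exit to equal the next entry, and the last exit to equal $y$.
These are J\'onsson terms if exactly the odd $d_i$ are forward, alvin terms if
exactly the even ones are, and directed J\'onsson terms if all are. For
$J\subseteq\{1,\dots,n\}$, let $P_n(J)$ be the path $0,1,\dots,n+1$ with a new
leaf attached to each vertex in $J$.

\begin{cor}\label{cor-familiar}
For finite CD algebras, an $n$-ary near unanimity term is equivalent to the
tree condition of the star with $n$ edges. A chain as above is equivalent to
the tree condition of $P_n(J)$, where $J$ is the set of its forward indices.
\end{cor}

\begin{proof}
Each condition gives a nontrivial system of the stated shape; for a chain, keep
$d_i(x,y,x)\approx x$ only for $i\in J$. So Lemma~\ref{lm-weakest} gives one
implication.

Suppose that the condition fails in a finite CD algebra. By
Lemma~\ref{lm-acyclic} and the proof of Theorem~\ref{thm-class}(3), the algebra
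fails $\Sigma_G$, where $G$ is the shape of a nontrivial system of two-variable
consequences of the condition. Each vertex carries one of its symbols or is a
leaf carrying a variable. We must show that the stated tree is a minor of $G$.
If an identity between two symbols has both sides equivalent to a variable, cut
it into two identities ending at leaves. One of the two resulting systems is
nontrivial, and we keep it. After all such cuts, each identity between symbols
either has identical sides or equates an exit with the next entry, up to
exchanging $x$ and $y$.

For a near unanimity term, each position must be the lone dissenting position
in the identity at some leaf. Otherwise we could choose that projection at
every vertex. So $G$ has at least $n$ leaves and contracts to the star.

For a chain, choosing a projection at a vertex means giving its entry and exit
values in $\{x,y\}$. The only constraints at the vertex are that entry $x$ may
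force exit $x$, or conversely. At a forward term, entry $x$ forces exit $x$
only if the vertex has a leaf imposing $d_i(x,y,x)\approx x$. By nontriviality,
the value $x$ is forced along a path from the entry of a copy of $d_1$ that a
leaf sets to $x$, to the exit of a copy of $d_n$ that a leaf sets to $y$. This
path crosses copies of $d_1,\dots,d_n$ from entry to exit in this order, and
the forward ones carry extra leaves. So $P_n(J)$ is a minor of $G$.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
Condition & Tree\\
\hline\hline
$n$-permutability & path with $n$ edges\\
$n$-cube term, $n$-ary near unanimity term & star with $n$ edges\\
J\'onsson terms $d_1,\dots,d_n$ & $P_n(\{1,3,5,\dots\})$\\
alvin terms $d_1,\dots,d_n$ & $P_n(\{2,4,6,\dots\})$\\
directed J\'onsson terms $d_1,\dots,d_n$ & $P_n(\{1,2,\dots,n\})$\\
\hline
\end{tabular}
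\medskip
\caption{Trees of familiar conditions for finite CD algebras}\label{tab}
\end{table}

All implications among the conditions in Table~\ref{tab} can now be read off.
For example, counting leaves shows that an $n$-ary near unanimity term yields
$2n-5$ J\'onsson terms and in general no fewer, as in~\cite{lip-mitschke}. A
finite algebra with $n$ J\'onsson terms has $n$ directed J\'onsson terms, and
comparing diameters shows that $n-1$ need not suffice. For finite algebras this
gives the optimal length in the theorem of Kazda, Kozik, McKenzie and
Moore~\cite{KKMM}, a question left open in~\cite{lip-day}.

\subsection{A random search that succeeds.}
By \cite[Section~3]{BS}, a model of a finite idempotent linear system on a
given set is obtained by freely choosing the values of certain linear terms at
tuples of distinct elements, with one value for each orbit of the symmetry
group of the term. Bergman and Szendrei choose each value uniformly from the
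whole set. Let us instead choose it uniformly from the entries of the tuple.
This gives the uniform distribution on the \emph{conservative} models, those in
which every subset is a subuniverse.

\begin{thm}
Let $\MM$ be a finite, satisfiable, idempotent linear system that implies
congruence distributivity, and let $q$ be the number of its models on
$\{0,1\}$. With probability at least
\[
1-q\,(1-1/q)^{\binom n2},
\]
a random conservative model of $\MM$ on $n\ge2$ elements fails every congruence
condition in two variables that fails in some finite model of $\MM$.
\end{thm}

\begin{proof}
The subalgebras on the two-element subsets are independent, and each is uniform
among the $q$ possibilities. So, with at least the stated probability, every
two-element model of $\MM$ embeds in the random model. In that case any
condition satisfied by the random model is satisfiable and holds in every
product of two-element models. By Theorem~\ref{thm-small}, it holds in every
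finite model.
\end{proof}

Finiteness was used throughout Section~\ref{sec-obstr}, and we have not removed
it.

\begin{prb}
Do Theorems~\ref{thm-small} and~\ref{thm-class}(3) hold for infinite CD
algebras?
\end{prb}

\end{document}
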